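\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\spc}{\mathfrak{s}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bending systems in every Lie type]{Gradient Hamiltonian flows on non-abelian quotients and bending systems in every Lie type}
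\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct completely integrable systems on the polygon spaces of any compact connected Lie group $K$ and on the free group character varieties of its complexification. Their images are the Berenstein--Zelevinsky polyhedra of trivalent graphs, which solves a problem of Manon. For all real side data, singular cases included, the systems behave like the bending system of Kapovich--Millson and Klyachko: A) they are continuous everywhere and contain the spectra of the diagonals, B) over the interior of the polyhedron they are action coordinates for the reduced symplectic form, on a dense set of full measure, and C) they are proper and surjective with connected fibers.

The construction adapts the stratified gradient Hamiltonian flow of Hoffman and Lane. We run the flow before taking the quotient, along a family that shrinks the group orbits exponentially fast while the ring of invariants becomes toric.
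\end{abstract}

\maketitle

\section{Introduction}

Two subjects meet in this paper: bending flows of polygons and polyhedral rules for tensor product multiplicities. A closed polygon in $\R^3$ can be bent along any of its diagonals. Kapovich--Millson \cite{KM} and Klyachko \cite{Kly} showed that the bendings along the diagonals of a triangulation form a completely integrable system on the space of polygons with given side lengths. The image of this system is the polytope cut out by the triangle inequalities. By the Clebsch--Gordan rule, the lattice points of the same polytope count invariant tensors for $SU(2)$. Three properties make the bending system useful:
\begin{enumerate}[label=(\Alph*)]
\item Its Hamiltonians, the lengths of the diagonals, are continuous on the whole polygon space, whether or not that space is smooth;
\item They are action coordinates over the interior of the polytope, whose preimage is dense and has full measure; and
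\item Every point of the polytope has a non-empty, compact, connected fiber.
\end{enumerate}

Both the spaces and the polytopes have versions for any compact connected Lie group $K$. Write $\spc(a)\in\ttt_+^*$ for the dominant representative, or \emph{spectrum}, of $a\in\kk^*$. Let $\OO_\lambda=\spc^{-1}(\lambda)$ and $\lambda^*=\spc(-\lambda)$. The role of a triangle is played by a point of
\[
Z=\{(a_1,a_2,a_3)\in(\kk^*)^3 \mid a_1+a_2+a_3=0\}.
\]
The role of the triangle inequalities is played by a Berenstein--Zelevinsky cone $C$ \cite{BZ}. It comes with a linear map $w\colon C\to(\ttt_+^*)^3$, and the lattice points in the fibers of $w$ count invariants in triple tensor products.\footnote{The cone depends on a reduced word for the longest element of the Weyl group. We fix one word to lighten the notation. Nothing below changes if each vertex of the graph has its own word. If $K$ has center $\mathfrak{z}$, then $C$ is the product of the cone of the semisimple part with the space of zero-sum triples in $\mathfrak{z}^*$.}

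Let $\Gamma$ be a finite connected graph with vertex set $\sV$, in which every vertex carries three ordered half-edges. Some half-edges are paired into edges $e=(e^-,e^+)\in\sE$. The others are the \emph{legs} $\ell\in\sL$. Given $\lambda\in(\ttt^*_+)^\sL$, let $N(\Gamma,\lambda)$ be the set of all ways to put an element $a_h\in\kk^*$ on each half-edge and an element $g_e\in K$ on each edge so that
\[
\sum_{h\ni v}a_h=0\quad(v\in\sV),\qquad a_{e^+}=-g_e\cdot a_{e^-}\quad(e\in\sE),\qquad a_\ell\in\OO_{\lambda_\ell}\quad(\ell\in\sL).
\]
This is the zero level of a moment map, and we consider the reduced space
\[
M(\Gamma,\lambda)=N(\Gamma,\lambda)/K^\sV=\Big((T^*K)^\sE\times\prod_{\ell}\OO_{\lambda_\ell}\Big)\sslash K^\sV .
\]
If $\Gamma$ is a tree, this is the polygon space $(\prod_\ell\OO_{\lambda_\ell})\sslash K$. For integral $\lambda$ it is a configuration space of flags for $G=K^\C$. If $\Gamma$ has no legs, it is the $G$-character variety of the free group $\pi_1(\Gamma)$. On the combinatorial side, a point $p\in C^\sV$ gives every half-edge $h$ a label $w_h(p)\in\ttt_+^*$, and we put
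\[
P(\Gamma,\lambda)=\{p\in C^\sV\mid w_{e^+}(p)=w_{e^-}(p)^*\text{ for all }e,\ \ w_\ell(p)=\lambda_\ell\text{ for all }\ell\}.
\]

Manon showed that these polyhedra are Newton--Okounkov bodies of the configuration spaces and the character varieties \cite[Theorems 1.1 and 1.2]{M16}. He predicted that each of them is the image of an integrable system and posed the problem of constructing one \cite[Section 1.2]{M16}. For $SU(2)$ this is done by the bending system and its extension to graphs \cite{HoMM,NU,M18}. Bending systems are also known for polygons of rank one Hermitian matrices \cite{FM}.

The general methods in the literature stop short of a solution. Symplectic contraction \cite{HiMM} produces the Hamiltonians $\spc(a_h)$, but these are constant on the space of triangles with given spectra, which usually has positive dimension. The continuity theorem of Harada and Kaveh \cite{HK} is for smooth projective varieties with a Fubini--Study form, whereas $M(\Gamma,\lambda)$ may be singular, non-compact, or irrational. Hoffman and Lane \cite{HL} allow all three of these features. However, they need the strata defined by a torus action to be smooth and the symplectic form to come from an embedding in a vector space, and a non-abelian quotient guarantees neither.

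We solve Manon's problem for all groups, graphs and weights. Write $\ri$ for relative interior.

\begin{theorem}\label{main}
Let $K$ be a compact connected Lie group. There is a continuous $K$-invariant map $H\colon Z\to C$ with the following properties. For any $\Gamma$ and $\lambda$, let
\[
H_\Gamma\colon M(\Gamma,\lambda)\to C^\sV
\]
be the map that applies $H$ to the triangle at each vertex, and let $P=P(\Gamma,\lambda)$.
\begin{enumerate}[label=(\Alph*)]
\item For every half-edge $h$ we have $w_h\circ H_\Gamma=\spc(a_h)$. In particular $H_\Gamma$ takes values in $P$.
\item If $P\neq\emptyset$, then $U=H_\Gamma^{-1}(\ri P)$ is an open dense subset of $M(\Gamma,\lambda)$. It lies in the principal stratum and has full Liouville measure there. There are a compact torus $\T$ of dimension $\dim P$ and a symplectomorphism
\[
U\cong(\ri P\times\T,\ dp\wedge d\vartheta)
\]
that identifies $H_\Gamma$ with the first projection.
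\item The map $H_\Gamma\colon M(\Gamma,\lambda)\to P$ is proper and surjective, and its fibers are connected.
\end{enumerate}
\end{theorem}

Since one map $H$ serves for all weights, the systems depend continuously on $\lambda$. The map $H$ is the limit of a flow. It depends on a choice of generators for a ring of invariants, and we have no closed formula for it.

\subsection*{Outline of Proof}
The idea that we take from \cite{HL} is to treat all weights at once on the affine variety $G\sslash N$, using a gradient Hamiltonian vector field defined stratum by stratum. The moment map of a \emph{control torus} is conserved by the flow, and it keeps trajectories from leaving their strata.

Manon's toric degeneration is a degeneration of $X=Y\sslash G$, where $Y=(G\sslash N)^3$. We do not try to control the singularities of $X$. Instead we embed $Y$ as the graph of a finite set of invariants and stretch the graph. The stratified flow of this family lives on $Y$, where it is continuous, and it starts at the correct symplectic form. As time goes to infinity, the $K$-orbits in the zero level shrink to points and the zero level converges to the toric variety of $C$. This defines $H$ (Section~\ref{sec:flow}).

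The shrinking of orbits takes us outside the setting of \cite{HK,HL}, so smoothness and density need new arguments. We stretch at an exponential rate, which makes the contribution of the shrinking directions flat at the limit. We also choose the invariants so that the bad locus of the quotient ends up in the toric boundary. Together these give action-angle coordinates for triangles (Section~\ref{sec:triangles}). A parametrization argument shows that no volume is lost, for each weight separately (Appendix~\ref{app}). Finally, we glue triangles along the edges of $\Gamma$, following the pattern of \cite{HJ,HiMM} (Section~\ref{sec:graphs}).

\subsection*{Applications}
Examples~\ref{ex:polygons} and~\ref{ex:characters} spell out the two cases of Manon's problem. Property (B) also implies that $H_\Gamma$ carries Liouville measure to Lebesgue measure. For a single vertex, this gives in every Lie type a continuous measure-preserving map of the kind that Knutson and Tao asked about for Hermitian triples \cite{KT}. Their hope was for a canonical map giving a direct proof of the honeycomb theorem. Our construction takes the Berenstein--Zelevinsky rule as input, so it is not such a proof. For a tropical approach to the equality of volumes in type A, see \cite{APS}.

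\section{Setup}

This section fixes conventions and states the results that we import. Until the last step of the proof of Theorem~\ref{main}, the group $K$ is simply connected. Let $T\subset K$ be a maximal torus, with weight lattice $\Lambda$ and fundamental weights $\varpi_1,\dots,\varpi_r$. A weight $\lambda$ gives the character $\exp\xi\mapsto e^{2\pi\sqrt{-1}\langle\lambda,\xi\rangle}$. For an open face $\sigma$ of $\ttt_+^*$, let $K_\sigma$ be the stabilizer of its points and let $K'_\sigma=[K_\sigma,K_\sigma]$. Both groups are connected, and $K_\sigma=K'_\sigma T$. We use the same notation for faces of $(\ttt_+^*)^3$ and subgroups of $K^3$.

\subsection{Moment maps and reduced spaces}\label{ss:reduction}
If $\omega=d\theta$ with $\theta$ invariant, we use the moment map $\xi\mapsto\theta(\xi_M)$. On a Hermitian vector space we take $\theta=\frac{1}{2\pi}\operatorname{Im}\sum\bar z_j\,dz_j$. The form on $\OO_\lambda$ is the one that pulls back to $d\langle\lambda,k^{-1}dk\rangle$ under $k\mapsto k\cdot\lambda$. On $T^*K=K\times\kk^*\ni(g,a)$ we take $\theta=-\langle a,g^{-1}dg\rangle$. The actions $(gu^{-1},u\cdot a)$ and $(ug,a)$ of $u\in K$ then have moment maps $a$ and $-g\cdot a$.

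Let $N$ be the level set, at a central value, of the moment map of a compact connected group. If $N$ is connected, then the points of one orbit type form an open dense subset $N^{\rm pr}\subset N$. This \emph{principal piece} is a submanifold, and the kernel of $\omega$ on it is the tangent space to the orbits. Its quotient, the \emph{principal stratum}, is a connected symplectic manifold \cite[Sections 2 and 5]{SL}. If the ambient manifold is compact and connected, then $N$ is connected \cite{Kir}. This applies to
\[
Z_\chi=Z\cap(\OO_{\chi_1}\times\OO_{\chi_2}\times\OO_{\chi_3}),\qquad \chi\in(\ttt_+^*)^3 .
\]

\subsection{The affine closure of base affine space}\label{ss:base}
The following facts are in \cite[Section 6]{GJS}. Choose unit highest weight vectors $v_i\in V(\varpi_i)$. The variety $G\sslash N$ is the closed subset $G\cdot\spn(v_1,\dots,v_r)$ of $\bigoplus_iV(\varpi_i)$. It is the image of the map
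\begin{equation}\label{eq:implosion}
K\times\ttt_+^*\to\textstyle\bigoplus_iV(\varpi_i),\qquad \big(k,\sum\lambda_i\varpi_i\big)\mapsto k\cdot\sum\sqrt{\lambda_i}\,v_i .
\end{equation}
Put $W=(\bigoplus_iV(\varpi_i))^3$ and $Y=(G\sslash N)^3\subset W$. An open face $\sigma$ of $(\ttt_+^*)^3$ amounts to a subset of the $3r$ summands of $W$. Let $Y^\sigma$ consist of the points of $Y$ whose non-zero components are exactly those in this subset. It is a single $G^3$-orbit. Three copies of \eqref{eq:implosion} give a principal $K'_\sigma$-bundle $K^3\times\sigma\to Y^\sigma$, which pulls $\theta$ back to $\langle\chi,k^{-1}dk\rangle$.

The control torus is $T^3$. Each factor acts on its copy of $V(\varpi_i)$ by the character $\varpi_i$, which corresponds to right multiplication on $K^3$. Its moment map $\psi$ sends the image of $(k,\chi)$ to $\chi$. The moment map of $K^3$ induces a homeomorphism $Y/T^3\cong(\kk^*)^3$. Let $\Phi\colon W\to\kk^*$ be the moment map of the diagonal subgroup $K$, and put
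\[
\tZ=Y\cap\Phi^{-1}(0),\qquad\text{so that}\qquad \tZ/T^3\cong Z .
\]

Let $R=\C[Y]^G$, graded by $\Lambda^3$, and let $\pi\colon Y\to X=\Spec R$ be the quotient map. By the Kempf--Ness theorem, $\pi$ induces a bijection $\tZ/K\to X$ \cite{Sch}.

\subsection{Berenstein--Zelevinsky cones}
Our algebraic input is the following theorem of Manon, which builds on \cite{BZ,Cal}.

\begin{theorem}[{\cite[Theorem 1.8 and Corollary 1.9]{M11}, \cite[Section 5]{M16}}]\label{thm:manon}
The cone $C$ is a rational polyhedral cone with respect to a lattice $L$, and $w(L)\subset\Lambda^3$. The algebra $R$ has a basis $\{b_s\}$ indexed by $S=C\cap L$, in which $b_s$ is homogeneous of degree $w(s)$. There is a total order on $L$, compatible with addition, such that $b_sb_{s'}-b_{s+s'}$ is a linear combination of elements $b_{s''}$ with $s''<s+s'$.
\end{theorem}

The \emph{leading exponent} of a non-zero homogeneous $f\in R$ is the largest $s$ for which $b_s$ occurs in $f$. Put $\Delta=w(C)$. For a face $F$ of $\Delta$ and a point $\chi\in\Delta$, put
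\[
C_F=C\cap w^{-1}(F),\qquad P_\chi=C\cap w^{-1}(\chi).
\]
Then $C_F$ is a face of $C$. Since $R_0=\C$, the polyhedron $P_\chi$ is compact. We will use the following fact \cite[Theorem 6.8]{Roc}: given a linear map on a convex set, a point is in the relative interior of the set exactly when it is in the relative interior of its fiber and maps to the relative interior of the image. For instance, $\ri C_F$ is the union of the sets $\ri P_\chi$ with $\chi\in\ri F$.

\subsection{Affine toric varieties}\label{ss:toric}
Non-zero generators $s_1,\dots,s_m$ of $S$, possibly with repetitions, embed $X_S=\Spec\C[S]$ in $\C^m$. Let $\mu(z)=\sum|z_j|^2s_j$. For each face $C'$ of $C$, the set $X_S\cap\mu^{-1}(\ri C')$ is the complex torus orbit on which $z_j\neq0$ exactly when $s_j\in C'$. The map $\mu$ is a diffeomorphism from the positive real part of this orbit onto $\ri C'$ \cite[Section 4.2]{Ful}. So the orbit is identified with $\ri C'\times\T_{C'}$, where $\T_{C'}$ is the compact torus with weight lattice $L\cap\spn C'$. Under this identification $\omega=dp\wedge d\vartheta$. When $C'=C_F$, we write $O_F$ for the orbit and $\T_F$ for the torus.

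\subsection{Tame geometry}\label{ss:tame}
The real field with the exponential function is o-minimal \cite{Wil}, and \emph{definable} refers to this structure. We use definable choice and the monotonicity theorem \cite{vdD}. We call a subset of a semialgebraic set $A$ \emph{negligible in $A$} if its $(\dim A)$-dimensional Hausdorff measure is zero. A nowhere dense semialgebraic subset has smaller dimension, so it is negligible.

\section{A stratified flow along graphs of invariants}\label{sec:flow}

This section constructs the map $H$. In Section~\ref{ss:degeneration} we choose generators of $R$ and a toric degeneration of $X$. In Section~\ref{ss:field} we lift the degeneration to a family of embeddings of $Y$ and integrate its stratified vector field. In Section~\ref{ss:limit} we pass to the limit.

\subsection{The choice of invariants}\label{ss:degeneration}
For a face $F$ of $\Delta$, let $X_F\subset X$ be the common zero set of the homogeneous elements of $R$ with degree outside $F$. Its coordinate ring is $\bigoplus_{\chi\in F}R_\chi$, so it is irreducible. Put $\tZ_F=\tZ\cap\pi^{-1}(X_F)$.

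\begin{lemma}\label{lem:luna}
For each face $F\neq\{0\}$ there is a non-zero homogeneous $g_F\in R$, with degree in $\ri F$, that has the following properties. The variety $X_F^\circ=X_F\cap\{g_F\neq0\}$ is smooth, the set $\tZ_F^\circ=\tZ\cap\pi^{-1}(X_F^\circ)$ is a submanifold of $W$, and $\pi\colon\tZ_F^\circ\to X_F^\circ$ is a submersion.
\end{lemma}

\begin{proof}
The variety $X$ is closed in $W\sslash G$. The latter is a finite union of Luna strata, which are smooth, locally closed, and stable under the complexification of $T^3$. The part of $\Phi^{-1}(0)$ over a Luna stratum is an orbit type piece, and the quotient map is a submersion from this piece onto the stratum \cite[Section 2]{Sj}, \cite{Sch}. The part of $\Phi^{-1}(0)$ over $X$ is $\tZ$.

One stratum meets $X_F$ in a dense open set. Remove from this set the singular points of $X_F$. The complement of what remains is a proper closed torus-stable subset of $X_F$, so some non-zero homogeneous function on $X_F$ vanishes on it. Multiply that function by $b_s$ for some $s\in S\cap\ri C_F$.
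\end{proof}

Fix non-constant homogeneous elements $f_1,\dots,f_m\in R$, with leading coefficient $1$, whose leading exponents $s_1,\dots,s_m$ generate $S$. We require that \emph{every $g_F$ is among them}, after rescaling. Let $w_j=w(s_j)$ be the degree of $f_j$, and let $d_j>0$ be its total degree as a polynomial on $W$.

Each $R_\chi$ is finite dimensional. By subtracting leading terms, any homogeneous element of $R$ with leading exponent $s$ can therefore be written as a combination of monomials $f^\gamma$ of the same degree with $\gamma\cdot\mathbf{s}:=\sum\gamma_js_j\le s$. In particular the $f_j$ generate $R$. We use them to embed $X$ in $\C^m$, so that $\pi=(f_1,\dots,f_m)$.

The next lemma is the usual Rees construction; compare \cite{Cal} and \cite[Section 4.1]{HL}.

\begin{lemma}\label{lem:rees}
There are positive integers $n_1,\dots,n_m$ such that the closure $\X\subset\C^m\times\C$ of
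\[
\{(t^{-n_1}x_1,\dots,t^{-n_m}x_m,t)\mid x\in X,\ t\neq0\}
\]
has fiber $X_S$ over $t=0$. For each face $F$, the subvariety $\X_F=\X\cap\{z_j=0\text{ for }w_j\notin F\}$ is smooth along $O_F\times\{0\}$, and $t$ is a submersion on it there.
\end{lemma}

\begin{proof}
The ideal of $X_S$ has finitely many generators $z^\alpha-z^\beta$, with $\alpha\cdot\mathbf{s}=\beta\cdot\mathbf{s}$. For each of them write $f^\alpha-f^\beta=\sum c_\gamma f^\gamma$, where the $f^\gamma$ have the same degree as $f^\alpha$ and $\gamma\cdot\mathbf{s}<\alpha\cdot\mathbf{s}$. The finitely many vectors $(\gamma-\alpha)\cdot\mathbf{s}$ are all negative in the order, so $0$ is not in their convex hull. Hence some linear map $n\colon L\to\Z$ is positive on all of them. They have total degree zero, so we may add a multiple of the total degree to $n$ and arrange that $n_j=n(s_j)>0$. Substituting $f_j=t^{n_j}z_j$ shows that $z^\alpha-z^\beta$ is divisible by $t$ in $\C[\X]$.

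Thus $\C[\X]/(t)$ is a quotient of $\C[S]$. The part of $\C[\X]$ of degree $\chi$ is a finitely generated torsion-free $\C[t]$-module of rank $\dim R_\chi=\dim\C[S]_\chi$. It follows that $\C[\X]/(t)=\C[S]$. The coordinate ring of $\X_F$ is the sum of the parts with $\chi\in F$. So $\X_F$ is flat over $\C$, and its fiber over $0$ is the scheme $\Spec\C[S\cap C_F]$. This fiber is smooth along $O_F$, which gives the last claim.
\end{proof}

\subsection{The stratified vector field}\label{ss:field}
Let $E=W\oplus\C^m$. Let $K$ act trivially on $\C^m$, and let $T^3$ act on it with weights $w_j$. The moment maps on $E$ are $\Phi(y,z)=\Phi(y)$ and $\psi(y,z)=\psi(y)+w(\mu(z))$. The map $\psi$ is proper, since all weights are non-zero and dominant. For $\tau\geq0$, define equivariant holomorphic embeddings
\[
j_\tau\colon Y\to E,\qquad j_\tau(y)=\big(y,\ c_1(\tau)f_1(y),\dots,c_m(\tau)f_m(y)\big),\qquad c_j(\tau)=\tau^{n_j}e^{d_j\tau}.
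\]
Then $j_0(y)=(y,0)$. If $\tau>0$, $t=1/\tau$, and $j_\tau(y)=(y,z)$, then
\begin{equation}\label{eq:rescale}
z_j=t^{-n_j}f_j(e^\tau y),\qquad\text{and so}\qquad(z,t)\in\X .
\end{equation}

For $y\in Y^\sigma$, let $\mathsf{T}(y,\tau)=dj_\tau(T_yY^\sigma)$, a complex subspace of $E$. Let $\nu(y,\tau)$ be the component of $\partial_\tau j_\tau(y)$ orthogonal to it. There is a unique $V(y,\tau)\in T_yY^\sigma$ with
\[
\nu(y,\tau)=\partial_\tau j_\tau(y)+dj_\tau\big(V(y,\tau)\big),
\]
namely the $W$-component of $\nu(y,\tau)$. The time-dependent vector field $V$ is smooth on each stratum and is $K\times T^3$-invariant.\footnote{The functions $c_j$ are entire. Up to sign, $(\nu,1)$ is the stratified gradient Hamiltonian vector field, in the sense of \cite{HL}, of the family $\bigcup_{\tau\in\C}j_\tau(Y)\times\{\tau\}$.} The proof of the next lemma follows the continuity argument of \cite[Section 3.4]{HL}.

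\begin{lemma}\label{lem:continuous}
The maps $\nu$ and $V$ are continuous on $Y\times[0,\infty)$.
\end{lemma}

\begin{proof}
Let $(y_k,\tau_k)\to(y,\tau)$ with $y\in Y^\sigma$. After passing to a subsequence, all $y_k$ lie in one stratum $Y^{\sigma'}$, and the spaces $\mathsf{T}(y_k,\tau_k)$ converge to a subspace $\mathsf{T}_\infty$. The tangent spaces of the strata are spanned by the vector fields of the $G^3$-action, so $\mathsf{T}(y,\tau)\subset\mathsf{T}_\infty$.

Let $E^\sigma\subset E$ be the sum of the weight spaces with weights in $\overline\sigma$, and let $\pr$ be the orthogonal projection onto it. This projection maps $Y^{\sigma'}$ into $Y^\sigma$. It commutes with every $j_\tau$, because the $f_j$ are homogeneous. Hence $\pr\mathsf{T}(y_k,\tau_k)\subset\mathsf{T}(\pr y_k,\tau_k)$, and in the limit $\pr\mathsf{T}_\infty\subset\mathsf{T}(y,\tau)$.

The vector $\nu(y,\tau)$ lies in $E^\sigma$ and is orthogonal to $\mathsf{T}(y,\tau)$, so it is orthogonal to $\mathsf{T}_\infty$. It differs from $\partial_\tau j_\tau(y)$ by an element of $\mathsf{T}(y,\tau)\subset\mathsf{T}_\infty$. Thus it is the component of $\partial_\tau j_\tau(y)$ orthogonal to $\mathsf{T}_\infty$, which is $\lim\nu(y_k,\tau_k)$.
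\end{proof}

Let $\Omega$ be the pullback of $\omega$ to $Y^\sigma\times[0,\infty)$ by the map $(y,\tau)\mapsto j_\tau(y)$. A vector orthogonal to a complex subspace is also $\omega$-orthogonal to it. Therefore
\begin{equation}\label{eq:kernel}
(V,1)\in\ker\Omega .
\end{equation}

\begin{proposition}\label{prop:flow}
The flow $\varphi_\tau\colon Y\to Y$ of $V$ exists for all $\tau\geq0$ and is continuous. It restricts to a $K\times T^3$-equivariant diffeomorphism of each $Y^\sigma$. The map $j_\tau\circ\varphi_\tau$ preserves $\Phi$ and $\psi$, and it preserves $\omega$ on each $Y^\sigma$.
\end{proposition}

\begin{proof}
By \eqref{eq:kernel} and the moment map equation, $\Phi\circ j_\tau$ and $\psi\circ j_\tau$ are constant along trajectories. If $y\in Y^\sigma$ and $f_j(y)\ne0$, then $w_j\in\overline\sigma$. So a point $y\in Y$ lies in $Y^\sigma$ if and only if $\psi(j_\tau y)\in\sigma$. Since $\psi$ is proper, a trajectory stays in a compact subset of its stratum during any bounded interval of time. The flow on each stratum therefore exists, both forwards and backwards. It preserves the closed form $\Omega$ by \eqref{eq:kernel}.

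Let $y_k\to y\in Y^\sigma$. On a bounded time interval, the trajectories of the $y_k$ stay in a compact subset of $Y$, where $V$ is bounded. By Arzel\`a--Ascoli and Lemma~\ref{lem:continuous}, every subsequence has a further subsequence converging uniformly to an integral curve of $V$ that starts at $y$. Along this curve $\psi\circ j_\tau=\psi(y)$, so the curve lies in $Y^\sigma$. Since $V$ is smooth there, it is the trajectory of $y$.
\end{proof}

\subsection{The limit map}\label{ss:limit}
The convergence proof below is a form of Kurdyka's argument for the o-minimal gradient inequality \cite{Kur}.

\begin{proposition}\label{prop:limit}
As $\tau\to\infty$, the maps $j_\tau\circ\varphi_\tau$ converge uniformly on compact subsets of $Y$. On $\tZ$ the limit has the form $(0,\phi)$, where $\phi\colon\tZ\to X_S$ is continuous, $K$-invariant and $T^3$-equivariant, and $w\circ\mu\circ\phi=\psi$.
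\end{proposition}

\begin{proof}
Fix $\rho>0$. Let $\kappa(\tau)$ be the maximum of $|\nu(y,\tau)|$ on the compact set $\{y\in Y: |\psi(j_\tau y)|\le\rho\}$. The map $\nu$ is definable, so the maximum is attained along a definable curve $\gamma(\tau)$. For large $\tau$, this curve is $C^1$ and lies in one stratum, and each real coordinate of $j_\tau(\gamma(\tau))$ is monotone. These coordinates are bounded, so the tail of the curve $j_\tau(\gamma(\tau))$ has finite length. The component of its velocity orthogonal to $\mathsf{T}(\gamma(\tau),\tau)$ is $\nu(\gamma(\tau),\tau)$. Hence $\kappa$ is integrable near $\infty$. If $|\psi(y)|\le\rho$, the curve $j_\tau\varphi_\tau(y)$ has speed at most $\kappa(\tau)$. This proves convergence.

Let $y\in\tZ$ have limit $(y_\infty,z)$. Then $y_\infty\in\tZ$, and $z\in X_S$ by \eqref{eq:rescale}. Since $c_j(\tau)\to\infty$, all the $f_j$ vanish at $y_\infty$. As $\pi$ separates the $K$-orbits in $\tZ$, we get $y_\infty=0$. The remaining claims pass to the limit from Proposition~\ref{prop:flow}.
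\end{proof}

The map $\mu\circ\phi$ is $K\times T^3$-invariant. We define
\[
H\colon Z\cong\tZ/T^3\to C
\]
to be the induced map. It is continuous and $K$-invariant, and
\begin{equation}\label{eq:spectra}
w\big(H(a_1,a_2,a_3)\big)=\big(\spc(a_1),\spc(a_2),\spc(a_3)\big).
\end{equation}
In particular $\psi(\tZ)\subset\Delta$.

\section{From the limit map to action-angle coordinates}\label{sec:triangles}

This section describes $H$ over the relative interior of each $C_F$. We need every face $F$, because the weights on the legs of a graph can force its triangles into the boundary of $\Delta$. We first check that the flow respects the faces, and then show that it is smooth up to the limit near $O_F$. The outcome is recorded in Theorem~\ref{thm:triangles}.

\begin{lemma}\label{lem:faces}
For each face $F$ of $\Delta$, we have $\tZ_F=\tZ\cap\psi^{-1}(F)$ and $\varphi_\tau(\tZ_F)=\tZ_F$.
\end{lemma}

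\begin{proof}
The flow preserves $\tZ$. Let $y\in\tZ$ and suppose that $\psi(y)\in F$. Then
\[
\psi(y)=\psi(\varphi_\tau y)+\sum_jc_j(\tau)^2|f_j(\varphi_\tau y)|^2\,w_j .
\]
All terms on the right lie in $\Delta$, so they all lie in the face $F$. Hence $\varphi_\tau y\in\tZ_F$ for $\tau>0$, and also for $\tau=0$ by continuity.

Conversely, suppose that $\varphi_\tau y\in\tZ_F$ for some $\tau\ge0$. The subtorus of $T^3$ with Lie algebra $F^\perp$ fixes $\pi(\varphi_\tau y)$. So it preserves the $K$-orbit of $\varphi_\tau y$, and hence that of $y$. It therefore fixes $\phi(y)$. This means that the coordinates of $\phi(y)$ with $w_j\notin F$ vanish, so $\psi(y)=w(\mu(\phi(y)))\in F$.
\end{proof}

\begin{proposition}\label{prop:chart}
Let $F$ be a face of $\Delta$, and let $\sigma$ be the open face of $(\ttt^*_+)^3$ that contains $\ri F$. Then $\phi^{-1}(O_F)$ is a submanifold of $Y^\sigma$. The map $\phi\colon\phi^{-1}(O_F)\to O_F$ is a surjective submersion, its fibers are $K$-orbits, and $\phi^*\omega=\omega$.
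\end{proposition}

\begin{proof}
The case $F=\{0\}$ is trivial, so assume that $F\ne\{0\}$. By Lemma~\ref{lem:faces}, and because the degree of $g_F$ lies in $\sigma$, we have $\tZ_F^\circ\subset Y^\sigma$. The restriction of $\theta$ to $\tZ_F^\circ$ is $K$-invariant, and it vanishes on the $K$-orbits since $\Phi=0$. By Lemma~\ref{lem:luna} it descends to a smooth semialgebraic one-form $\theta_{\rm red}$ on $X_F^\circ$.

\emph{Step 1: a chart.} Fix $z^0\in O_F$. By Lemma~\ref{lem:rees}, the function $t$ and some of the coordinates $z_j$ form a holomorphic chart of $\X_F$ near $(z^0,0)$. Its inverse is a semialgebraic map $(u,t)\mapsto(z(u,t),t)$. We take $u$ in an open ball $B$ and $t\in[0,\epsilon)$, both small enough that the chart extends past $\overline B\times[0,\epsilon]$. The coordinate corresponding to $g_F$ is non-zero on $O_F$, so we may assume that it has no zeros on the chart. Then
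\[
x(u,t)=\big(t^{n_1}z_1(u,t),\dots,t^{n_m}z_m(u,t)\big)\in X_F^\circ\qquad\text{for }t>0 .
\]

Let $\mathcal{W}$ be the set of $(y,\tau)\in\tZ_F\times(1/\epsilon,\infty)$ such that $j_\tau(y)=(y,z(u,1/\tau))$ for some $u\in B$. It is open in $\tZ_F\times(0,\infty)$. By \eqref{eq:rescale}, the condition says that $\pi(e^\tau y)=x(u,t)$ with $t=1/\tau$. So $\mathcal{W}$ is contained in $\tZ_F^\circ\times(0,\infty)$, and $(y,\tau)\mapsto(u,t)$ is a surjective submersion $\mathcal{W}\to B\times(0,\epsilon)$ whose fibers are $K$-orbits.

\emph{Step 2: the form extends smoothly to $t=0$.} Multiplying a map to $W$ by a real function multiplies the pullback of $\theta$ by the square of that function. It follows that $\Omega|_{\mathcal{W}}$ is the pullback of
\[
\overline\Omega=z^*\omega+d\big(e^{-2/t}\,x^*\theta_{\rm red}\big).
\]
The coefficients of $x^*\theta_{\rm red}$, and all of their partial derivatives, are continuous semialgebraic functions on $\overline B\times(0,\epsilon]$. The maximum modulus of such a function over $\overline B$ is semialgebraic in $t$, so it is bounded by a power of $1/t$ for small $t$. Thus $e^{-2/t}x^*\theta_{\rm red}$ extends smoothly to $t=0$ and vanishes there to infinite order.

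So $\overline\Omega$ is a smooth closed form on $B\times[0,\epsilon)$, and it restricts on $t=0$ to the symplectic form of $O_F$. After decreasing $\epsilon$, it is non-degenerate on each slice. Its kernel is then spanned by a smooth vector field with $dt=1$. Choose a smaller ball $B'$ around the point corresponding to $z^0$, and $t_1>0$, so that the integral curves $(\Psi_t(u),t)$ starting at $(u,0)$ exist for $u\in B'$ and $0\le t\le t_1$. Each $\Psi_t\colon B'\to B$ is an open embedding that preserves the forms on the slices.

\emph{Step 3: the two flows agree.} Let $y\in\tZ_F$. Its trajectory stays in $\tZ_F$ by Lemma~\ref{lem:faces}. While $(\varphi_\tau y,\tau)$ is in $\mathcal{W}$, it is tangent to $\ker(\Omega|_{\mathcal{W}})$ by \eqref{eq:kernel}. Its projection to $B\times(0,\epsilon)$ is therefore an integral curve of $\ker\overline\Omega$.

Put $\tau_1=1/t_1$ and let $u\in B'$. The set of $\tau\ge\tau_1$ for which $(\varphi_\tau y,\tau)$ lies over $(\Psi_{1/\tau}(u),1/\tau)$ is closed, and it is open by uniqueness of integral curves. So it is empty or all of $[\tau_1,\infty)$. In the second case $\phi(y)=z(u,0)$.

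Conversely, suppose that $y\in\tZ$ and $\phi(y)=z(u,0)$. Then $\psi(y)\in F$, so $y\in\tZ_F$. The trajectory of $y$ eventually lies in $\mathcal{W}$, and its projection converges to $(u,0)$. By uniqueness of integral curves at $t=0$, we are in the second case.

We conclude that $\varphi_{\tau_1}$ maps $\phi^{-1}(z(B',0))$ onto the open subset of $\tZ_F^\circ$ that lies over $\Psi_{t_1}(B')$ at time $\tau_1$. There $\phi$ is the composition of $\varphi_{\tau_1}$, the quotient by $K$, and $\Psi_{t_1}^{-1}$. Each of these maps respects the two-forms, and the proposition follows.
\end{proof}

\begin{proposition}\label{prop:null}
For every $\chi\in\Delta$, the set $H^{-1}(\ri P_\chi)$ is dense in $Z_\chi$, and its complement is negligible in $Z_\chi$.
\end{proposition}

The proof is in Appendix~\ref{app}. For gluing, it is convenient to pull Proposition~\ref{prop:chart} back along the bundle $K^3\times\sigma\to Y^\sigma$ of Section~\ref{ss:base}. Using $O_F\cong\ri C_F\times\T_F$, we obtain the following.

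\begin{theorem}\label{thm:triangles}
Let $F$ and $\sigma$ be as in Proposition~\ref{prop:chart}. Then
\[
D_F=\{(k,\chi)\in K^3\times\sigma\mid k\cdot\chi\in Z,\ H(k\cdot\chi)\in\ri C_F\}
\]
is a submanifold of $K^3\times\sigma$. There is a surjective submersion $\phi_F\colon D_F\to\ri C_F\times\T_F$ such that:
\begin{enumerate}[label=(\alph*)]
\item Its first component is $H(k\cdot\chi)$, and $\phi_F^*(dp\wedge d\vartheta)=d\langle\chi,k^{-1}dk\rangle$.
\item Its fibers are the orbits of $K\times K'_\sigma$, acting by left and right multiplication.
\item It intertwines right multiplication by $T^3$ with translation through the homomorphism $T^3\to\T_F$ dual to $w$.
\end{enumerate}
In particular $Z_\chi\neq\emptyset$ for all $\chi\in\Delta$.
\end{theorem}

\section{Bending systems on trivalent graphs}\label{sec:graphs}

Fix $\Gamma$ and $\lambda$, and abbreviate $N=N(\Gamma,\lambda)$ and $P=P(\Gamma,\lambda)$. Assume that $P\ne\emptyset$. We also write $H_\Gamma$ for its lift to $N$. Let $\Pi=w(P)\subset\Delta^\sV$ be the polyhedron of labels. In Section~\ref{ss:gluing} we glue the charts of Theorem~\ref{thm:triangles} over each face of $\Pi$. Gluing by tori forgets the action of $K'_\sigma$ at the edges. In Section~\ref{ss:proof} a comparison of ranks shows that nothing is lost over $\ri P$, even when the labels are forced into walls of the Weyl chamber.

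\subsection{Gluing triangles}\label{ss:gluing}

\begin{proposition}\label{prop:gluing}
Let $\Pi'$ be a non-empty face of $\Pi$. Put $P'=P\cap w^{-1}(\Pi')$ and $N'=H_\Gamma^{-1}(\ri P')\subset N$. Then $N'$ is a submanifold of $(T^*K)^\sE\times\prod_\ell\OO_{\lambda_\ell}$. Let $\T'$ be the torus whose weights are the vectors of $L^\sV$ parallel to $P'$. It has dimension $\dim P'$, and there is a $K^\sV$-invariant surjective submersion
\[
\Xi\colon N'\to\ri P'\times\T'
\]
with first component $H_\Gamma$ and with $\Xi^*(dp\wedge d\vartheta)=\omega$. The fibers of $\Xi$ are connected, and they are all isomorphic as $K^\sV$-spaces.
\end{proposition}

\begin{proof}
Let $A$ be the affine subspace cut out by the equations in the definition of $P$. Let $\prod_vF_v$ be the smallest face of $\Delta^\sV$ containing $\Pi'$. Then
\[
P'=A\cap\textstyle\prod_vC_{F_v},\qquad \ri P'=A\cap\prod_v\ri C_{F_v}.
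\]
For each half-edge $h$, the set $w_h(\ri P')$ lies in one open face $\sigma_h$ of $\ttt_+^*$. Consider the manifold of frames
\[
\mathcal{F}=\big\{(k_h,\chi_h)\in\textstyle\prod_h(K\times\sigma_h)\ \big|\ \chi_{e^+}=\chi_{e^-}^*,\ \chi_\ell=\lambda_\ell\big\}.
\]
Let $n_0\in K$ represent the longest element of the Weyl group, so that $n_0\cdot\chi=-\chi^*$. Define a map $q\colon\mathcal{F}\to(T^*K)^\sE\times\prod_\ell\OO_{\lambda_\ell}$ by
\[
a_h=k_h\cdot\chi_h,\qquad g_e=k_{e^+}\,n_0\,k_{e^-}^{-1}.
\]
Its image is the submanifold on which $\spc(a_h)\in\sigma_h$ for all $h$. Over this image $q$ is a principal bundle for the group $J_0=\prod_eK_{\sigma_{e^-}}\times\prod_\ell K_{\sigma_\ell}$. Here $u\in K_{\sigma_{e^-}}$ multiplies $(k_{e^-},k_{e^+})$ on the right by $(u,n_0un_0^{-1})$, and $K_{\sigma_\ell}$ multiplies $k_\ell$ on the right. Differentiating the formula for $g_e$ gives
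\[
-\langle a_{e^-},g_e^{-1}dg_e\rangle=\langle\chi_{e^-},k_{e^-}^{-1}dk_{e^-}\rangle+\langle\chi_{e^+},k_{e^+}^{-1}dk_{e^+}\rangle .
\]
Hence $q^*\omega=\sum_hd\langle\chi_h,k_h^{-1}dk_h\rangle$.

The set $D=q^{-1}(N')$ is the preimage of $\ri P'\times\prod_v\T_{F_v}$ under the submersion $\prod_v\phi_{F_v}$. So $D$ is a submanifold, and so is $N'=D/J_0$.

The maximal torus $T^\sE\times T^\sL$ of $J_0$ acts on $\prod_v\T_{F_v}$ by translations. A weight $p\in L^\sV\cap\spn\prod_vC_{F_v}$ is trivial on its image exactly when $w_{e^-}(p)+n_0\cdot w_{e^+}(p)=0$ for all $e$ and $w_\ell(p)=0$ for all $\ell$. These rational equations say that $p$ is parallel to $P'$. So the quotient of $\prod_v\T_{F_v}$ by this action is $\T'$, and it has dimension $\dim P'$. We obtain a surjective submersion
\[
\widehat\Xi\colon D\to\ri P'\times\T',\qquad \widehat\Xi^*(dp\wedge d\vartheta)=q^*\omega .
\]

Let $J\subset\prod_hK_{\sigma_h}$ be the product of $\prod_hK'_{\sigma_h}$ and $T^\sE\times T^\sL$. It is a compact connected group containing $J_0$. By Theorem~\ref{thm:triangles}, the fibers of $\widehat\Xi$ are the orbits of $K^\sV\times J$. The derivative of $\widehat\Xi$ identifies the normal space to an orbit with a tangent space of the base, so all slice representations are trivial. The orbit type is therefore locally constant, and it is constant because the base is connected. Dividing by $J_0$, which commutes with $K^\sV$, gives the map $\Xi$ with all the stated properties.
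\end{proof}

\subsection{Proof of the main theorem and examples}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume first that $K$ is simply connected. Property (A) is \eqref{eq:spectra}. It implies that $H_\Gamma$ is proper.

Let $N_\chi$ be the fiber of the proper map $w\circ H_\Gamma\colon N\to\Pi$ over $\chi$. It is the restriction to $\prod_vZ_{\chi_v}$ of a smooth bundle with fiber $\prod_eK_{\chi_{e^-}}$. So it is non-empty and connected. Since $\Pi$ is connected, $N$ is connected, and it has a principal piece $N^{\rm pr}$.

\emph{Action-angle coordinates.} Apply Proposition~\ref{prop:gluing} with $\Pi'=\Pi$, and write $N^\circ=H_\Gamma^{-1}(\ri P)$ and $\T=\T'$. The manifold $N^\circ$ is a non-empty open subset of $N$, so it contains a point of $N^{\rm pr}$. At that point, the kernel of $\omega$ is both the tangent space to the $K^\sV$-orbit and the tangent space to the fiber of $\Xi$. The orbit is thus open and closed in the connected fiber, so the two coincide. All fibers are isomorphic $K^\sV$-spaces, so each one is a single orbit of principal type. Hence $N^\circ\subset N^{\rm pr}$, and $\Xi$ induces a symplectomorphism from $U=N^\circ/K^\sV$ to $\ri P\times\T$. In particular, $\omega$ has rank $2\dim P$ on all of $N^{\rm pr}$.

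\emph{Density.} Take a point of $N_\chi$, and let $\Pi'$ be the face with $\chi\in\ri\Pi'$. By Proposition~\ref{prop:null}, an arbitrarily small change moves the triangle at each vertex $v$ into $H^{-1}(\ri P_{\chi_v})$. The spectra do not change, so this replaces each $a_h$ by $u_h\cdot a_h$ with $u_h\in K$ close to the identity. Replacing $g_e$ by $u_{e^+}g_eu_{e^-}^{-1}$ gives a nearby point of $N_\chi\cap N'$. Thus the finitely many sets $N'$ have dense union.

Suppose that $\Pi'\neq\Pi$. Then $\omega$ has rank $2\dim P'<2\dim P$ on $N'$, so $N'$ contains no non-empty open subset of $N^{\rm pr}$. Since $N'$ is locally closed, it is nowhere dense in $N$. Therefore $N^\circ$ is dense.

\emph{Full measure.} Let $N^*$ be the set of points near which $N$ is a $C^1$ submanifold and $w\circ H_\Gamma=(\spc(a_h))_h$ is a $C^1$ submersion to $\ri\Pi$. This set is open and semialgebraic, and it contains $N^\circ$. So its complement is negligible in $N$. For $\chi\in\ri\Pi$, Proposition~\ref{prop:null} and the bundle structure of $N_\chi$ show that $N_\chi\cap N^\circ$ is dense in $N_\chi$ with negligible complement. By Fubini's theorem $N^*\setminus N^\circ$ has measure zero. This completes (B).

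\emph{Fibers.} The image of $H_\Gamma$ is closed and contains $\ri P$, so it equals $P$. Let $p\in P$, and let $B_\epsilon$ be the open ball of radius $\epsilon$ about $p$. The set $H_\Gamma^{-1}(B_\epsilon\cap\ri P)\cong(B_\epsilon\cap\ri P)\times\T$ is connected. Its closure is compact, and it contains $H_\Gamma^{-1}(p)$ because $U$ is dense. So $H_\Gamma^{-1}(p)$ is a nested intersection of compact connected sets, and is connected. This proves (C).

\emph{General groups.} Write $K=(K_{sc}\times T_0)/\Theta$, where $K_{sc}$ is simply connected, $T_0$ is a torus, and $\Theta$ is finite and central. For the torus, take $H$ to be the identity. Its reduced space is the product of the affine space $P(\Gamma,\lambda)$ with the torus $T_0^\sE/T_0^\sV$, and the theorem is immediate. So the theorem holds for $K_{sc}\times T_0$.

The reduced space for $K$ is the quotient of the one for $K_{sc}\times T_0$ by $\Theta^\sE$, which multiplies the $g_e$ and preserves $H_\Gamma$. On frames, this action multiplies each $k_{e^+}$ by an element of the maximal torus. By Theorem~\ref{thm:triangles}(c), it acts on $\ri P\times\T$ by translations of $\T$. All of the claims descend, with $\T$ replaced by its quotient by a finite subgroup.
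\end{proof}

\begin{example}[Configuration spaces]\label{ex:polygons}
Let $\Gamma$ be the tree dual to a triangulation of an $n$-gon. Using $K^\sV$ to set every $g_e=1$ identifies $M(\Gamma,\lambda)$ with $(\OO_{\lambda_1}\times\dots\times\OO_{\lambda_n})\sslash K$. Up to sign, the elements $a_{e^\pm}$ become the diagonals $a_i+a_{i+1}+\dots+a_j$ of the triangulation. So $H_\Gamma$ completes the spectra of the diagonals to a full set of action coordinates. For $K=SU(2)$ the map $w$ is injective, and we recover the bending system. For integral $\lambda$, the image is the polytope of \cite[Theorem 1.2]{M16}, up to the convention for dual weights. For every real $\lambda$, the symplectic volume of the polygon space is the volume of $P(\Gamma,\lambda)$ in its affine span, normalized by the weight lattice of $\T$.
\end{example}

\begin{example}[Character varieties]\label{ex:characters}
Let $\Gamma$ have no legs and first Betti number $g$. Setting $g_e=1$ along a spanning tree identifies $M(\Gamma)$ with $T^*(K^g)\sslash K$. The polar decomposition $T^*K\cong G$ makes the canonical symplectic form K\"ahler. By K\"ahler reduction \cite{HeL}, the quotient is the character variety $\operatorname{Hom}(F_g,G)\sslash G$. Theorem~\ref{main} gives a proper completely integrable system on it, for this real symplectic structure, whose image is the cone of \cite[Theorem 1.1]{M16}. The case $G=SL_2(\C)$ is due to Manon \cite{M18}.
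\end{example}

\appendix

\section{Proof of Proposition~\ref{prop:null}}\label{app}

In \cite{HK,HL}, density is deduced from an equality of volumes or of Duistermaat--Heckman measures. An equality of such measures controls almost every weight, and we need every weight. We therefore bound the lost volume directly, using the Yomdin--Gromov lemma \cite{BN} in the following form. \emph{Suppose that the members of a semialgebraic family of sets are non-empty, lie in a fixed bounded set, and have dimension at most $k$. Then each member is the union of the images of a bounded number of $C^2$ maps from $(0,1)^k$, whose $C^2$ norms are uniformly bounded.}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
Let $F$ be the face with $\chi\in\ri F$, let $d=\dim P_\chi$, and let $\widetilde K=K\times T^3$. The set $\tZ_\chi=\tZ\cap\psi^{-1}(\chi)$ is a level set of the moment map of $\widetilde K$ on a stratum $Y^\sigma$. It is a torus bundle over $Z_\chi$, so it is connected and has a principal piece $\tZ_\chi^{\rm pr}$. The complement of this piece is semialgebraic and nowhere dense.

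By Proposition~\ref{prop:chart}, the set $(\mu\circ\phi)^{-1}(\ri P_\chi)$ is a non-empty manifold on which $\omega$ has rank $2d$. It is open in $\tZ_\chi$, so the principal stratum $\tZ_\chi^{\rm pr}/\widetilde K$ has dimension $2d$. Put
\[
A=\{y\in\tZ_\chi^{\rm pr}\mid\mu(\phi(y))\notin\ri P_\chi\}.
\]
It suffices to show that the Liouville volume $\mathsf{v}$ of $A/\widetilde K$ is zero. If $d=0$, the principal stratum is a point and $A$ is empty. So assume that $d>0$.

By Proposition~\ref{prop:flow}, the set $j_\tau\varphi_\tau(\tZ_\chi^{\rm pr})$ is a manifold whose quotient is symplectomorphic to the principal stratum. It consists of the points of a fixed orbit type in
\[
\big\{(y,c_1f_1(y),\dots,c_mf_m(y))\ \big|\ y\in\tZ\big\}\cap\psi^{-1}(\chi),\qquad c_j=c_j(\tau).
\]
These sets are uniformly bounded, and they belong to a semialgebraic family with parameter $c\in\R^m$. By semialgebraic choice there are subsets $\Sigma_\tau$, again in a semialgebraic family, that meet each of their $\widetilde K$-orbits exactly once. Each $\Sigma_\tau$ injects continuously into a manifold of dimension $2d$, so $\dim\Sigma_\tau\le2d$.

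Cover $\Sigma_\tau$ by maps $h_{\tau,1},\dots,h_{\tau,l}\colon(0,1)^{2d}\to\Sigma_\tau$ as in the Yomdin--Gromov lemma, with $l$ independent of $\tau$. Let $A_\tau=j_\tau\varphi_\tau(A)$. Its quotient has volume $\mathsf{v}$, so the area formula gives
\[
d!\,\mathsf{v}\ \le\ \sum_{i=1}^l\int_{h_{\tau,i}^{-1}(A_\tau)}\big|h_{\tau,i}^*\,\omega^d\big| .
\]

By Arzel\`a--Ascoli there is a sequence $\tau_k\to\infty$ along which each $h_{\tau_k,i}$ converges in the $C^1$ norm to a map $h_i\colon(0,1)^{2d}\to E$. By Proposition~\ref{prop:limit}, the sets $A_\tau$ eventually lie in every neighborhood of the compact set
\[
\partial=\{0\}\times\big(X_S\cap\mu^{-1}(P_\chi\setminus\ri P_\chi)\big)\subset E .
\]
So a point that lies in $h_{\tau_k,i}^{-1}(A_{\tau_k})$ for infinitely many $k$ lies in $h_i^{-1}(\partial)$. The integrands are uniformly bounded, and the reverse Fatou lemma gives
\[
d!\,\mathsf{v}\ \le\ \sum_{i=1}^l\int_{h_i^{-1}(\partial)}\big|h_i^*\,\omega^d\big| .
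\]

The set $\partial$ is the union of the sets $\partial_Q=\{0\}\times(X_S\cap\mu^{-1}(\ri Q))$, where $Q$ runs over the proper faces of $P_\chi$. Each $\ri Q$ lies in the relative interior of one face $C'$ of $C$. By Section~\ref{ss:toric}, $\partial_Q\cong\ri Q\times\T_{C'}$ is a submanifold on which $\omega$ has rank $2\dim Q<2d$. At every Lebesgue density point of $h_i^{-1}(\partial_Q)$ that belongs to this set, the derivative of $h_i$ takes values in the tangent space of $\partial_Q$. So $h_i^*\omega^d$ vanishes almost everywhere on $h_i^{-1}(\partial)$, and $\mathsf{v}=0$.
\end{proof}

\end{document}
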